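# Complexity Equals Anything, Until It Has a Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity=anything proposal supplies infinitely many gravitational observables that show the switchback effect and grow linearly in the thermofield double, at a rate set by the mass. We determine for which of them the mass controls the growth rate in every state. For codimension-zero and codimension-one observables obtained by maximizing polynomial curvature invariants, in four or more bulk dimensions, we find a dichotomy. Unless the invariants are constant on shell, the growth rate is unbounded on smooth vacuum solutions of bounded mass, however small the couplings are. If they are constant, the rate never exceeds its late-time value for the planar black hole. Lloyd's bound therefore reduces the infinite family to the three-parameter functional whose boundaries are constant mean curvature slices. In codimension one, only the volume survives.

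## 1 Introduction

Every definition of circuit complexity involves choices, so a holographic proposal can only be tested on properties that survive those choices. Two such properties have guided the subject: linear growth at late times in the thermofield double, and the switchback effect [1]. Both hold for the volume of the maximal slice [1], and for the action [2] and spacetime volume [3] of the Wheeler-DeWitt patch.

Belin, Myers, Ruan, Sárosi and Speranza [4,5] showed that both also hold for an infinite family of observables. Its basic members are

$$
\mathcal C_{\rm gen}(\tau)=\frac1{G_N}\max_{\Sigma_\pm}\Big[\int_{\Sigma_+}F_++\int_{\Sigma_-}F_-+\int_{\mathcal M}G\Big].\tag{1.1}
$$

The spacelike surfaces $\Sigma_\pm$ are anchored at boundary time $\tau$, and they bound the region $\mathcal M$ to the future and past. The scalars $F_\pm$ and $G$ are built from the bulk curvature. The authors of [5] concluded that these observables are equally good candidates for complexity, and asked whether some further principle prefers any of them. Requiring late-time extremal surfaces to exist does restrict the couplings [6,7], but it leaves open ranges of them.

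The result of [4,5] ties the growth rate to the mass $M$ in one family of states. Its natural extension to all states is the holographic form of Lloyd's bound [8,2],

$$
\left|d\mathcal C/d\tau\right|\le c\,M ,\tag{1.2}
$$

for some constant $c$. The closest earlier work is by Engelhardt and Folkestad [9], who bounded the growth of the maximal volume by a function of the mass for a class of symmetric spacetimes. Here we find exactly which of the observables (1.1) admit this extension.

We work with Einstein gravity in $d+1\ge4$ dimensions, with unit AdS radius and boundary $\mathbb R\times S^{d-1}$. We take $F_\pm$ and $G$ to be arbitrary polynomials in the Riemann tensor and its covariant derivatives, contracted with the metric. Their values in pure AdS are denoted $\alpha_\pm$ and $\alpha_B$, and are assumed positive. We also allow the codimension-one case, $F_-=G=0$ with $\alpha_+>0$. Our results are the following.

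**(A)** *Suppose that one of $F_\pm,G$ is not constant on vacuum solutions. Then eq. (1.2) fails for every $c$. It fails in smooth vacuum solutions whose mass and curvature are arbitrarily close to those of pure AdS. Moreover, for every $M_0>0$, the growth rate is unbounded on smooth vacuum solutions of mass at most $M_0$.*

**(B)** *Suppose that $F_\pm=\alpha_\pm$ and $G=\alpha_B$, so that $\Sigma_\pm$ have constant mean curvature (CMC). If these slices are smooth, complete and spin, with the standard asymptotics, and any matter obeys the dominant energy condition and falls off quickly, then*

$$
\left|\frac{d\mathcal C_{\rm gen}}{d\tau}\right|\le\frac{8\pi M}{d(d-1)}\left(\sqrt{\alpha_B^2+d^2\alpha_+^2}+\sqrt{\alpha_B^2+d^2\alpha_-^2}\right).\tag{1.3}
$$

Statement (A) is our main result. Statement (B) is a short consequence of a known positive mass theorem, and we include it to show that (A) cannot be extended to the remaining observables. The right side of eq. (1.3) is the planar late-time rate found in [5], so large black holes show that the constant is optimal. The CMC family also passes both original tests [5]. Hence it is precisely the set of observables in our class that pass all three.

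Section 2 derives the failure of eq. (1.2), using short-wavelength gravitational waves. Section 3 writes the rate as a flux at infinity, completes (A) and derives (B). We discuss the results in section 4. The waves are chosen in appendix A and promoted to nonlinear solutions in appendix B.

## 2 Codimension-Zero Observables and Gravitational Waves

We will make several wave packets of size $\lambda$ collide on $\Sigma_+$. During the collision, which lasts a time of order $\lambda$, the curvature invariants change much faster than the mass would allow. The work lies in showing that this happens for every invariant, and that the effect is not cancelled by the maximization or by the other boundary $\Sigma_-$.

Below, $\lesssim$ hides constants that are independent of $\lambda$ and of the cutoff, and $c$ denotes small positive constants of the same kind.

### 2.1 General setup

Let $W_j$ be the trace-free part of the $j$-th derivative of the Weyl tensor, projected onto the Young diagram $(j+2,2)$. It lies in a nontrivial irreducible representation of $O(1,d)$.

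On an Einstein metric, every derivative of the Riemann tensor is a polynomial in the $W_j$ (compare [10]). This follows by induction on $j$, since the Bianchi identities, the Einstein equations and commutators of derivatives fix all other components in terms of lower ones. Hence on shell

$$
f_\pm=F_\pm-\alpha_\pm,\qquad f_B=G-\alpha_B
$$

are invariant polynomials in the $W_j$, and they vanish in AdS. Under the hypothesis of (A), they are not all zero.

A monomial $W_{j_1}\cdots W_{j_k}$ has degree $k\ge2$, since there are no linear invariants. It contains $n=\sum_i(j_i+2)$ derivatives of the metric, and $n$ is even. We assign it the weight

$$
w=n\quad\text{in } f_\pm,\qquad w=n-1\quad\text{in } f_B .
$$

Choose an irrational number $p$ slightly above $\max(2,\max w/k)$, and set

$$
s=\min\,(pk-w),\qquad 0<s<2<p ,\tag{2.1}
$$

with the minimum taken over all monomials present. To see that $s<2$, note that $s$ is small if $\max w/k\ge2$. Otherwise only bulk monomials with $n=2k$ occur, and $s$ is slightly above 1.

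Since $p$ is irrational, the minimum is attained at a single pair $(k,w)$. We call the corresponding monomials *leading*. By the parity of $w$, they lie either in $f_\pm$ or in $f_B$, but not in both. Reversing time if necessary, we may assume that $f_+$ or $f_B$ contains leading monomials. Their sum in that function is a nonzero polynomial $P$.

Next we describe the vacuum surfaces. The AdS metric is

$$
g_0=-N^2dt^2+b,\qquad b=\frac{dr^2}{N^2}+r^2d\Omega^2,\qquad N=\sqrt{1+r^2}.
$$

We write surfaces as graphs $t=\tau+u(x)$ and set $v=N\nabla u$. For $\varepsilon=\pm$, the vacuum extremal surface $\bar\Sigma_\varepsilon(\tau)$ has a radial profile $\bar u_\varepsilon$ that vanishes at infinity and satisfies

$$
\frac{\bar v}{\sqrt{1-\bar v^2}}=\kappa_\varepsilon\,\frac rN,\qquad \kappa_\varepsilon=-\frac{\varepsilon\,\alpha_B}{d\,\alpha_\varepsilon}.\tag{2.2}
$$

In particular, $|\bar v|$ stays bounded away from 1. The surface has $K_{ij}=\kappa_\varepsilon h_{ij}$ and is a hyperbolic space of radius $\ell_\varepsilon=(1+\kappa_\varepsilon^2)^{-1/2}$.

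We regulate eq. (1.1) by restricting to $r\le R$ and requiring $u=\bar u_\varepsilon$ at $r=R$. Only differences in $\tau$ will matter, and our estimates are uniform as $R\to\infty$.

### 2.2 An example: the Weyl squared term

To illustrate the mechanism, take the codimension-one observable of [4], with $F_+=1+\zeta\,W_0^2$. Consider a weak transverse traceless wave $\gamma_{ij}$ near the center of AdS, much smaller than the AdS radius. To second order in its amplitude,

$$
\int d^dx\,W_0^2=2\int d^dx\left(|\Delta\gamma|^2-|\nabla\dot\gamma|^2\right),\qquad M=\frac1{64\pi G_N}\int d^dx\left(|\dot\gamma|^2+|\nabla\gamma|^2\right).
$$

The first integral vanishes for a travelling wave. For a narrow-band standing wave $\gamma\simeq\gamma_0(x)\cos\omega t$, it equals $128\pi G_N\,\omega^2M\cos2\omega t$. The Weyl squared term therefore contributes

$$
\frac{d\mathcal C_{\rm gen}}{d\tau}\supset-256\pi\,\zeta\,\omega^3M\,\sin2\omega\tau .\tag{2.3}
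$$

At large $\omega$ this exceeds any fixed multiple of $M$.

For invariants of higher degree, the effect disappears if we send the amplitude to zero at fixed frequency. We must then scale the amplitude together with the wavelength, which is the purpose of the exponent $p$.

### 2.3 Wave packets

Appendix A constructs $k$ real linearized waves $\gamma_1^\flat,\dots,\gamma_k^\flat$ in Minkowski space, with coordinates $(y^0,\mathbf y)$. They have Schwartz initial data and move in pairwise disjoint sets of directions. Let $P(\gamma^\flat_1,\dots,\gamma^\flat_k)$ be the part of $P$ that is linear in each wave. The waves are chosen so that

$$
I(T)=\int d^dy\;P(\gamma^\flat_1,\dots,\gamma^\flat_k)\big|_{y^0=T}\quad\text{is not constant.}\tag{2.4}
$$

We shrink these waves by $\lambda$, give them the amplitude $a=\lambda^p$, and place them at the center $o$ of $\bar\Sigma_+(0)$. For each choice of signs $\theta_i=\pm1$, appendix B constructs a smooth vacuum solution $g=g_0+\varphi$. It is defined on a neighbourhood $\mathcal D$ of the Wheeler-DeWitt patches with small $|\tau|$, which is all that eq. (1.1) depends on. It has three properties.

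**(i)** For $r\ge R_1$, with $R_1$ fixed, $g$ is the Schwarzschild-AdS metric with $-g_{tt}=N^2-m/r^{d-2}$, where

$$
|m|\lesssim a\lambda^d=\lambda^{d+p},\qquad M=\frac{(d-1)\Omega_{d-1}\,m}{16\pi G_N}.\tag{2.5}
$$

**(ii)** For $r\le R_1$, $\varphi$ is close to a sum of linear waves $\gamma_i$ on AdS, which do not depend on the signs. For any fixed $J$, define

$$
[\varphi]=\sup\;\lambda^{1-d/2}\Big(\|\varphi\|_{L^2}+\sum_{j\le J}\|\lambda^j\partial^{j+1}\varphi\|_{L^2}\Big),
$$

where the supremum runs over the time translates of $\bar\Sigma_\pm$, intersected with $\mathcal D$. Then

$$
[\gamma_i]\lesssim1,\qquad \Big[\varphi-a\sum_i\theta_i\gamma_i\Big]\lesssim a\lambda .\tag{2.6}
$$

By the Sobolev inequality in the variable $x/\lambda$, this norm also bounds $\lambda^j\partial^j\varphi$ pointwise for $j\le J-d$.

**(iii)** Within a time $O(\lambda)$ of $\bar\Sigma_+(0)$, the wave $\gamma_i(o+\lambda y)$ tends to $\gamma_i^\flat(y)$ in this norm. In the codimension-zero case, near $\bar\Sigma_-(0)$, the different $\gamma_i$ have disjoint supports, up to errors that tend to zero in this norm.

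Let us record the consequences that we need. Since $p>2$, the curvature tends uniformly to that of AdS. On each slice, $W_j$ is $O(a\lambda^{-j-2})$ pointwise and $O(a\lambda^{d/2-j-2})$ in $L^2$. We estimate two factors of a monomial in $L^2$ and the others pointwise. This gives

$$
|f_\pm|+\lambda|\partial f_\pm|+\lambda|f_B|\ \lesssim\ \begin{cases}\lambda^{s}&\text{pointwise},\\ \lambda^{d+s}&\text{in }L^1,\end{cases}\qquad \|\varphi\|_{L^2}+\|\partial\varphi\|_{L^2}\lesssim\mu,\tag{2.7}
$$

where $\mu=\lambda^{(d+p)/2}$. In the exterior, $\varphi=O(mr^{-d})$ and $f_\pm,f_B=O(m^2r^{-2d})$. Tensor norms refer to the static orthonormal frame of AdS.

### 2.4 Maximization

We now show that the maximum in eq. (1.1) is accurately given by the vacuum surfaces $\bar\Sigma_\pm(\tau)$. We compare with all spacelike surfaces, without assuming that they are close to $\bar\Sigma_\pm$.

Splitting the bulk integral at $t=0$, the bracket in eq. (1.1) becomes $S_++S_-$, with

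$$
S_\varepsilon[u]=\int_{r\le R}d{\rm vol}_b\left[A(\tau+u,x,v)+\varepsilon\int_0^{\tau+u}B(t,x)\,dt\right].
$$

Here $A$ is $F_\varepsilon$ times the induced volume element and $B$ is $G$ times the spacetime volume element, both relative to $b$. In the vacuum they reduce to $A_0=\alpha_\varepsilon\sqrt{1-|v|^2}$ and $\alpha_BN$.

The quantity $e=|\varphi|+|f_\varepsilon|$ is uniformly small. We claim that every spacelike slope $v$ satisfies

$$
A(t,x,v)\le A(t,x,\bar v)+\partial_vA_0(\bar v)\cdot(v-\bar v)-c\,|v-\bar v|^2+O(e^2).\tag{2.8}
$$

Consider first $v$ in a small fixed neighbourhood of $\bar v$. There the Hessian of $A_0$ is at most $-\alpha_\varepsilon$, and the $v$-gradient of $A-A_0$ is $O(e)$. Completing the square gives eq. (2.8). Outside that neighbourhood, the tangent plane of $A_0$ at $\bar v$ exceeds $A_0$ by a fixed positive amount. The perturbation moves the light cone by $O(e)$ and changes $A$ by $O(\sqrt e)$, so the inequality holds there as well.

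Now set $\delta u=u-\bar u$ and $\psi=N\delta u$. Since $\Delta_bN=dN$ and $\delta u$ vanishes at the cutoff,

$$
\|\psi\|^2:=\int|v-\bar v|^2=\int\left(|\nabla\psi|^2+d\,\psi^2\right).
$$

By the vacuum extremality equation, the term $\partial_vA_0(\bar v)\cdot(v-\bar v)+\varepsilon\alpha_BN\delta u$ integrates to zero. We write the remaining dependence on $\delta u$, including that of $e^2$, as an integral over time. This yields

$$
S_\varepsilon[u]-S_\varepsilon[\bar u]\le-c\|\psi\|^2+O\left(\int_{\bar\Sigma_\varepsilon}e^2+\int d{\rm vol}_b\left|\int_0^{\delta u}\mathcal J(\tau+\bar u+t,x)\,dt\right|\right),\tag{2.9}
$$

where

$$
\mathcal J=|\partial_t\varphi|+N|\varphi|+|\partial_tf_\varepsilon|+N|f_B| .
$$

By eq. (2.7), the integral of $e^2$ is $O(\mu^2+\lambda^{d+2s})$. In the exterior the metric is static, and the $\mathcal J$ term is $\lesssim|m|\int r^{-d}|\psi|\lesssim|m|\,\|\psi\|$.

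For the interior, let $V(t)$ be the volume of the set where $r\le R_1$ and $|\delta u|>|t|$. It is bounded by a constant. With $2^*=2d/(d-2)$, the Sobolev and Chebyshev inequalities also give

$$
V(t)\lesssim\left(\|\psi\|/|t|\right)^{2^*}.
$$

We exchange the order of integration and apply eq. (2.7) on each slice. Since $2^*>2$, the $\varphi$ terms and the $f$ terms in $\mathcal J$ contribute at most

$$
\mu\int V^{1/2}dt\lesssim\mu\,\|\psi\|,\qquad \lambda^{s-1}\int\min(\lambda^d,V)\,dt\lesssim\lambda^{s+d/2}\|\psi\| ,\tag{2.10}
$$

respectively. Completing the square in $\|\psi\|$ bounds the right side of eq. (2.9) by $O(\mu^2+\lambda^{d+2s})$. The vacuum surfaces are themselves admissible, and so

$$
G_N\,\mathcal C_{\rm gen}(\tau)=S_+[\bar u_+]+S_-[\bar u_-]+O(\lambda^{d+p}+\lambda^{d+2s}).\tag{2.11}
$$

By eq. (2.1), the error is $o(\lambda^{d+s})$.

This estimate did not use the existence or uniqueness of a maximizer. However, $F_\pm>0$ in these states, so the rescaling $g\to F_\pm^{2/d}g$ turns each maximization into a prescribed mean curvature problem. With acausal boundary data, that problem has a smooth spacelike maximizer [11]. Hence our maximum agrees with the prescription of [5], which selects the extremal surfaces of largest value.

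### 2.5 Time evolution

We split the right side of eq. (2.11) into the part $S^{\rm c}$ coming from the constants $\alpha_\pm,\alpha_B$, and the part coming from $f_\pm,f_B$.

**The constant part changes slowly.** The exterior is static, so only $r\le R_1$ contributes. Translating the surfaces along $\partial_t$ gives

$$
\frac{dS^{\rm c}}{d\tau}=\sum_\varepsilon\alpha_\varepsilon\left[\int_{\bar\Sigma_\varepsilon}\delta K\;\mathcal N+\oint_{r=R_1}\partial_t\cdot\nu\right].\tag{2.12}
$$

Here $\delta K=K-d\kappa_\varepsilon$, the lapse is $\mathcal N=-n\cdot\partial_t$ with $n$ the future unit normal, and $\nu$ is the outward conormal. All are computed in the metric $g$. The boundary terms sum to zero in the vacuum, so they are $O(m)$.

For the bulk term we use the momentum constraint, following the idea of [12]. In the vacuum the lapse is $\bar{\mathcal N}=\sqrt{1+r^2/\ell_\varepsilon^2}$, and the vector $Y=\ell_\varepsilon^2\nabla\bar{\mathcal N}$ satisfies $D_iY_j=\bar{\mathcal N}h_{ij}$. In the metric $g$, this relation holds up to $O(|\varphi|+|\partial\varphi|)$. Both $\delta K$ and the trace-free part $\sigma_{ij}$ of $K_{ij}$ are of the same order.

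The constraint reads $D^i\sigma_{ij}=\frac{d-1}{d}D_j\delta K$. Contracting it with $Y$ and integrating by parts, we find

$$
\frac{d-1}d\int\delta K\,D\cdot Y=\int\sigma^{ij}D_iY_j+O(m).
$$

Since $\sigma$ is trace-free, it follows that $\int\delta K\,\mathcal N=O(\mu^2+|m|)$. Therefore

$$
dS^{\rm c}/d\tau=O(\lambda^{d+p}).\tag{2.13}
$$

**The curvature terms change quickly.** For fixed $T_1<T_2$, let

$$
\Delta_\theta=G_N\left[\mathcal C_{\rm gen}(\lambda T_2)-\mathcal C_{\rm gen}(\lambda T_1)\right].
$$

Each monomial contributes $O(\lambda^{d+pk-w})$ to $\Delta_\theta$. For a bulk monomial, this is because only two slabs of thickness $O(\lambda)$ enter the difference. Thus only the leading monomials matter at order $\lambda^{d+s}$. By eq. (2.6), we may evaluate them on the linearized curvature of $a\sum_i\theta_i\gamma_i$.

Now average over the signs with the weight $\theta_1\cdots\theta_k$. This keeps only the term that is linear in each of the $k$ waves. By property (iii), that term is $o(\lambda^{d+s})$ near $\bar\Sigma_-$, and near $\bar\Sigma_+$ it tends to its flat-space value. We obtain

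$$
2^{-k}\sum_\theta\theta_1\cdots\theta_k\,\Delta_\theta=\lambda^{d+s}\big(D+o(1)\big),\qquad D=\begin{cases}I(T_2)-I(T_1)&\text{if }P\text{ lies in }f_+,\\[2pt] \int_{T_1}^{T_2}I(T)\,dT&\text{if }P\text{ lies in }f_B.\end{cases}
$$

By eq. (2.4), we can choose $T_1,T_2$ with $D\ne0$. Hence, for every small $\lambda$, at least one of the $2^k$ solutions has

$$
G_N\left|\frac{\Delta\mathcal C_{\rm gen}}{\Delta\tau}\right|\gtrsim\lambda^{d+s-1},\qquad G_N|M|\lesssim\lambda^{d+p}.\tag{2.14}
$$

The ratio of the two is at least of order $\lambda^{s-1-p}$, which diverges as $\lambda\to0$. This establishes the failure of eq. (1.2) claimed in (A).

## 3 Growth Rate and the Mass

### 3.1 The rate as a flux at infinity

We now use the standard asymptotics. In Fefferman-Graham gauge, the metric first differs from AdS at relative order $z^d$, through the boundary stress tensor $T_{\mu\nu}$. The profile of $\Sigma_\varepsilon$ first differs from $\bar u_\varepsilon$ at order $z^{d+1}$, through a function $\hat u_\varepsilon$ on the sphere. In vacuum solutions $f_\pm$ and $f_B$ are $O(z^{2d})$, so they do not affect these orders.

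On extremal surfaces, the growth rate is the boundary term $G_N^{-1}\sum_\varepsilon\alpha_\varepsilon\oint\partial_t\cdot\nu$ at the cutoff. Its divergent vacuum parts cancel, since $\sum_\varepsilon\alpha_\varepsilon\kappa_\varepsilon=0$. We claim that the remainder is

$$
\frac{d\mathcal C_{\rm gen}}{d\tau}=\frac1{(d-1)G_N}\sum_\varepsilon\alpha_\varepsilon\oint_\infty\sigma_\varepsilon(Y,\nu).\tag{3.1}
$$

For maximal slices, related formulas appear in [9,12].

Terms quadratic in the deviation from AdS fall off too quickly to contribute to either side. Both sides are therefore linear, rotationally invariant functionals of $(T_{\mu\nu},\hat u_\pm)$. They are unchanged when these data are averaged over $SO(d)$. It then suffices to check eq. (3.1) for spherical surfaces in Schwarzschild-AdS.

In that case, let $\sigma_\perp$ be the angular eigenvalue of $\sigma$. We have $\partial_t\cdot\nu=-n^r=-r(\kappa_\varepsilon+\sigma_\perp)$, while $Y=r\nu$ and $\sigma(\nu,\nu)=-(d-1)\sigma_\perp$. Both sides of eq. (3.1) then equal

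$$
\frac{\Omega_{d-1}}{G_N}\sum_\varepsilon\alpha_\varepsilon P_\varepsilon,\qquad P_\varepsilon=-\lim_{r\to\infty}r^d\sigma_\perp .\tag{3.2}
$$

### 3.2 Unbounded growth at bounded mass

Take a solution obeying eq. (2.14), and a time at which the magnitude of the rate $\mathcal R$ is at least its mean value. Shift this time to $\tau=0$.

The subgroup $SO(1,d)$ of the conformal group preserves this boundary slice. Acting with it changes the conformal frame, but leaves $\Sigma_\pm$ as the same geometric surfaces. The generator of time evolution becomes

$$
\cosh\chi\;\partial_t+\sinh\chi\;\hat n^i\xi_i ,
$$

where the $\xi_i$ are the other $d$ Killing vectors normal to the slice $t=0$, and $\hat n$ is any unit vector.

Eq. (3.1) holds in every frame, and the vector $Y$ is linear in the generator. The new rate is thus $\cosh\chi\,\mathcal R+\sinh\chi\,\hat n^i\mathcal R_i$, for some numbers $\mathcal R_i$. We choose $\hat n$ orthogonal to $\mathcal R_i$. The new mass is $M\cosh\chi$, since Schwarzschild-AdS carries no other charge.

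Finally, take $\cosh\chi$ to be a small multiple of $G_NM_0\,\lambda^{-d-p}$. The mass is then at most $M_0$, while the rate is $\gtrsim M_0\lambda^{s-1-p}\to\infty$. (If several extremal surfaces share the maximum, this is a lower bound on one of the one-sided derivatives.) This completes (A).

### 3.3 Constant mean curvature slices

We turn to (B), where we need the hyperboloidal positive mass theorem [13,14]. It concerns complete spin initial data $(h,k)$ for $\Lambda=0$, with finitely many ends on which $h$ approaches the hyperbolic metric and $k-h$ decays, both faster than $r^{-d/2}$. If the dominant energy condition holds and $r$ times the matter density is integrable, then the energy of each end is non-negative.

On a CMC slice, write $K_{ij}=\kappa h_{ij}+\sigma_{ij}$ and $\ell^{-2}=1+\kappa^2$. With matter energy density $\rho$, the Hamiltonian constraint is

$$
R[h]=-d(d-1)\ell^{-2}+|\sigma|^2+16\pi G_N\rho .
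$$

The momentum constraint involves only $\sigma$. It follows that both data sets

$$
\big(h,\;k_\pm=\ell^{-1}h\pm\sigma\big)
$$

solve the $\Lambda=0$ constraints, with the same energy density and the same magnitude of momentum density. Shifts of this kind between AdS and hyperboloidal data are used in [15]. After rescaling by $\ell$, the positive mass theorem applies to both data sets.

Their energies are again linear, rotationally invariant functionals of $(T_{\mu\nu},\hat u)$, and so is $M$. We may therefore evaluate them on the averaged data. In spherical symmetry, the two energies are a positive constant times the large-$r$ limits of

$$
m_\pm=r^{d-2}\left(1-|Dr|^2+r^2(\ell^{-1}\pm\sigma_\perp)^2\right),
$$

while the AdS mass parameter is

$$
m=r^{d-2}\left(1+r^2-|Dr|^2+r^2(\kappa+\sigma_\perp)^2\right).
$$

Subtracting and using eq. (3.2), we find $m_\pm=m-2P(\pm\ell^{-1}-\kappa)$ at infinity. Since $(\ell^{-1}-\kappa)(\ell^{-1}+\kappa)=1$, the two inequalities $m_\pm\ge0$ combine into

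$$
\left|P_\varepsilon-\tfrac12\kappa_\varepsilon m\right|\le\tfrac12\,m\sqrt{1+\kappa_\varepsilon^2}.
$$

Multiply by $\alpha_\varepsilon$ and sum over $\varepsilon$. The terms $\alpha_\varepsilon\kappa_\varepsilon$ cancel, and eqs. (2.5) and (3.2) give eq. (1.3). If there are several boundaries, the bound holds for each boundary time, with the corresponding mass.

## 4 Discussion

We have determined when the proportionality between growth rate and mass found in [4,5] extends to a bound in all states. Among the polynomial observables (1.1), this happens only for the CMC family. For every other member, no locally bounded function of the mass limits the rate. Whether boundary complexity must obey such a limit is a separate question, and our result does not settle it. If it must, then curvature couplings cannot represent the freedom in the choice of gates.

### Couplings and the gap

Statement (A) concerns classical gravity, where arbitrarily short wavelengths are allowed. If the observable is only meant to apply for $\omega\lesssim\Delta_{\rm gap}$, the obstruction instead suggests bounds on its couplings.

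Suppose, for instance, that the Weyl squared observable must obey the same bound as the volume, $8\pi M/(d-1)$. The two rates can then differ by at most $16\pi M/(d-1)$, and eq. (2.3) requires

$$
|\zeta|\lesssim\frac1{16(d-1)\,\Delta_{\rm gap}^{3}} .
$$

The authors of [5] asked whether curvature terms in the observable should be suppressed by the scale of new physics, as those in the action are [16]. The speed limit provides a reason for such a suppression.

### More general observables

We have not classified observables that evaluate one functional on the surfaces selected by another, or those that depend on extrinsic curvature. Our positivity assumption also excludes null boundaries, and hence the action proposal. The latter is already known to exceed its late-time rate at finite times [17]. It would be interesting to know whether any of these wider classes contains a new observable with a speed limit.

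## Appendix A: Choice of the Waves

Here we construct the flat-space waves of section 2.3.

A plane wave with future null momentum $\xi$ and real transverse traceless polarization has a nonzero linearized $W_j$, homogeneous of degree $j+2$ in $\xi$. For any $J$, the jets $(W_0,\dots,W_J)$ of such waves span the whole complexified space of jets. Indeed, rescaling $\xi$ separates the different values of $j$. For each $j$, the span is then a nonzero invariant subspace of an irreducible representation.

Since $P\ne0$, its multilinear form $\hat P$ is nonzero on some $k$ plane waves. It is real, because $n$ is even. After a small perturbation, the momenta are not all parallel, so their sum is timelike. In its rest frame, the spatial momenta satisfy $\sum_i\mathbf q_i=0$. A gauge transformation makes the polarizations $e_i$ purely spatial.

We next symmetrize the waves, so that the exterior can be Schwarzschild-AdS. Let $\Gamma$ be the alternating group $A_{d+1}$ in its standard representation on $\mathbb R^d$. For $d\ge3$, this representation is faithful and absolutely irreducible. Hence $\Gamma$ fixes no vector and no two-form, and the only $\Gamma$-invariant Killing vector of AdS is $\partial_t$. Also $-1\notin\Gamma$, since the center of $\Gamma$ is trivial.

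The condition $\hat P\ne0$ is open, so we may take the $\mathbf q_i$ generic subject to $\sum_i\mathbf q_i=0$. They then have two further properties:

1. For signs $s_i$ and $O_i\in\Gamma$, the sum $\sum_is_iO_i\mathbf q_i$ vanishes only if all the $s_i$ agree and all the $O_i$ agree. This is because it vanishes identically on the space $\sum_i\mathbf q_i=0$ only when the matrices $s_iO_i$ coincide, and $-1\notin\Gamma$.
2. For $i\ne j$, no element of $\Gamma$ maps the direction of $\mathbf q_i$ to that of $\mathbf q_j$. For $k=2$, this again uses $-1\notin\Gamma$.

Let $\chi_i\ge0$ be a narrow bump function around $\mathbf q_i$, and let $e_i(\mathbf q)$ be the transverse traceless projection of $e_i$. Define

$$
\gamma_i^\flat=\sum_{O\in\Gamma}O_*\int d^dq\;\chi_i(\mathbf q)\,e_i(\mathbf q)\cos\left(\mathbf q\cdot\mathbf y-|\mathbf q|\,y^0\right).
$$

By property 2, these waves move in disjoint sets of directions. By property 1, only terms with a common rotation and a common sign of frequency survive the spatial integral in eq. (2.4). Up to a positive constant,

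$$
I(T)=\int\prod_i d^dq'_i\,\chi_i(\mathbf q'_i)\;\delta\Big(\sum_i\mathbf q'_i\Big)\,\hat P\,\cos\Big(T\sum_i|\mathbf q'_i|\Big).
$$

For narrow bumps, $\hat P$ has a fixed sign on the support. Thus $I''(0)\ne0$, which proves eq. (2.4).

## Appendix B: Nonlinear Solutions

Here we derive properties (i)–(iii) of section 2.3. Every step below commutes with $\Gamma$.

### B.1 Initial data

On $\bar\Sigma_+(0)$, use Cartesian coordinates $x$ centered at $o$. In these coordinates the induced metric is $\bar h=\delta+O(|x|^2)$. With $\gamma^\flat=\sum_i\theta_i\gamma^\flat_i$, take the seed data

$$
\tilde h=\bar h+a\,\gamma^\flat(0,x/\lambda),\qquad\tilde\sigma=\frac a{2\lambda}\,\partial_0\gamma^\flat(0,x/\lambda),\qquad K=d\kappa_+ .
$$

We cut off the perturbation inside a small fixed ball $r<r_1$, and remove the trace of $\tilde\sigma$.

The flat linearized constraints hold, apart from rapidly decaying tails. The background curvature produces errors of order $a$, and the nonlinear terms produce errors of order $a^2\lambda^{-2}\le a$. The constraints are therefore violated by $a$ times a rapidly decreasing function of $x/\lambda$. The same holds after applying powers of $\lambda\partial$. The violation has $L^2$ norm $O(a\lambda^{d/2})$ and $L^1$ norm $O(a\lambda^d)$.

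We remove it by the conformal method on the ball $r\le4r_1$, with Dirichlet conditions. The linearized operators are $-\Delta+d\,\ell_+^{-2}$ for the conformal factor and the conformal vector Laplacian for the vector potential. Both are invertible, and both gain two derivatives. Elliptic estimates and a contraction argument give a correction $U$ with

$$
\|U\|_{H^2}+\sum_{j\le J}\|\lambda^j\partial^{j+2}U\|_{L^2}\lesssim a\lambda^{d/2}.
$$

This changes the data by $O(a\lambda)$ in the norm of eq. (2.6).

The full source for $U$, including the terms that contain $U$ itself, is still $O(a\lambda^d)$ in $L^1$. Hence so is $U$. On the annulus $2r_1\le r\le3r_1$, $U$ is a small solution of a homogeneous elliptic system. It is therefore $O(a\lambda^d)$ there, together with any fixed number of derivatives.

### B.2 Gluing

Across this annulus, we interpolate to the data induced on the surface $t=\bar u_+$ by Schwarzschild-AdS with parameter $m$.

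We then use the local deformation theorem of Corvino and Schoen [18], in the general-dimensional form of Chruściel and Delay [19]. For data close to a given solution, it removes a small constraint violation supported inside a compact domain. It does so up to a finite-dimensional error dual to the Killing vectors of the given solution. The deformation extends smoothly by zero outside the domain, depends continuously on the data, and is bounded by a constant times the violation in suitable norms.

By $\Gamma$-invariance, the only possible error is the one dual to $\partial_t$. Pair the constraints with this Killing vector and integrate over the annulus. The result is the difference of the energy fluxes through the two boundaries, plus quadratic terms. It has the form

$$
c_0\,m+O(a\lambda^d)+O(m^2),\qquad c_0\ne0 .
$$

By the intermediate value theorem, this vanishes for some $|m|\lesssim a\lambda^d$. We thus obtain exact vacuum data that satisfy eq. (2.5).

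### B.3 Evolution

Write $r=\tan\varrho$, and let $\mathcal D$ be the region $|t|<\pi/2-\varrho+\eta$ with $\eta$ small. By eq. (2.2), the point $o$ lies at $t=\arctan|\kappa_+|<\pi/2$. So, for small $r_1$ and $\eta$, the part of $\mathcal D$ that is causally connected to the ball $r\le3r_1$ lies within a fixed radius $R_1$. No boundary conditions at infinity are needed.

Let $\hat g$ be a static metric that equals AdS for $r\le r_1$ and Schwarzschild-AdS for $r\ge2r_1$. It differs from $g_0$ by $O(m)$. We impose the wave-map gauge with respect to $\hat g$. Then $\hat\varphi=g-\hat g$ has compactly supported Cauchy data and obeys a quasilinear wave equation. Its nonlinear terms have the form $\hat\varphi\,\partial^2\hat\varphi$ and $\partial\hat\varphi\,\partial\hat\varphi$, plus terms with fewer derivatives. There is also a smooth source of size $O(m)$.

We apply the standard energy estimate on a slightly larger region with spacelike boundaries, after commuting with $(\lambda\partial)^j$. Let $E$ denote the norm of eq. (2.6) on a single slice, with $J$ large. Then

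$$
\frac{dE}{dt}\lesssim E+\frac{E^2}\lambda+\lambda^{1-d/2}|m| .
$$

Initially $E\lesssim a\ll\lambda$. The solution therefore exists throughout $\mathcal D$, with $E\lesssim a$. The same estimate bounds the norm on the translates of both $\bar\Sigma_+$ and $\bar\Sigma_-$, since these are uniformly spacelike. Finite propagation speed gives property (i).

Let $\gamma_i$ solve the linearized equation on AdS, with the cut-off, rescaled Cauchy data of $\gamma_i^\flat$. The difference $\hat\varphi-a\sum_i\theta_i\gamma_i$ has initial norm $O(a\lambda)$. This includes the corrections from sections B.1 and B.2 and from the gauge condition. It solves the linear equation with a source of norm $O(a^2/\lambda+\lambda^{1-d/2}|m|)=O(a\lambda)$. A second energy estimate, with one fewer derivative, gives property (ii).

In the coordinates $y$, the coefficients of the linear equation differ from the flat ones by $O(\lambda(1+|y|))$. The energy estimate over bounded ranges of $y^0$ then gives the first part of property (iii).

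For the second part, we use geometrical optics, in the form of the propagation theorem for semiclassical waves [20]. Up to an error that vanishes with $\lambda$, the wave $\gamma_i$ is supported in any fixed neighbourhood of the null geodesics through $o$ whose directions belong to its packet. Null geodesics of AdS are straight lines in the embedding space $\mathbb R^{2,d}$, so distinct ones through $o$ do not meet again. Since $o$ does not lie on $\bar\Sigma_-(0)$, the packets cross that surface in disjoint sets. This completes property (iii).
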